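# Kayaking and the weak-shear phase diagram of the Doi–Hess kinetic equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Doi–Hess equation for rigid rods in steady simple shear, with the Maier–Saupe potential and no moment closure. For an open interval of concentrations, every rod aspect ratio and every sufficiently small shear rate, we prove that there is an exponentially stable kayaking solution, and that it attracts an open dense set of initial densities. More generally, outside a discrete set of concentrations, every solution in weak shear converges to a steady state or a periodic orbit. Three explicit signs decide whether flow alignment, kayaking, tumbling or log-rolling is selected.

## 1. Introduction

The Doi–Hess equation [1, 2] for the orientation density $f(t,m)$, $m\in S^2$, is

$$
\partial_tf=\nabla\cdot\big(\nabla f-bf\,\nabla(m\cdot M[f]m)\big)-\nabla\cdot\big(f\,(\Omega m+Dm-(m\cdot Dm)m)\big),\tag{1}
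$$

where $M[f]=\int mm^Tf\,dm$ and $b>0$ is the concentration. For simple shear with Péclet number $2\varepsilon$,

$$
\Omega=\varepsilon W,\qquad D=a\varepsilon\Sigma,\qquad W=e_1e_2^T-e_2e_1^T,\qquad \Sigma=e_1e_2^T+e_2e_1^T .
$$

The shape parameter is $a\in(0,1]$, with $a=1$ for infinitely thin rods. Equation (1) defines a semiflow on the set $\mathcal P$ of even probability densities in $H^2(S^2)$.

The *director* is the principal axis of $M[f]$. A steady state is *flow-aligning* if its director lies in the shear plane $e_3^\perp$, and *log-rolling* if its director is the vorticity axis $e_3$. A periodic solution is *tumbling* if its director rotates in the shear plane. It is *kayaking* if its director circles the vorticity axis without meeting that axis or the shear plane.

### Previous results

Kayaking was found numerically by Larson and Öttinger [3]. Forest, Wang and Zhou [4] computed a weak-shear kinetic phase diagram.

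The existence of stable kayaking orbits was proved by Chillingworth, Forest, Lauterbach and Wulff [5] for five-dimensional $Q$-tensor models. Their theorem is local, and it requires the aligning effect of the strain to be small compared with the vorticity. For (1), that restriction corresponds to nearly spherical particles, $a\ll1$. They give the extension to infinite-dimensional models as a motivation.

For (1) itself, Kuzuu and Doi [6] derived the director equation to first order in $\varepsilon$. Wang, Zhang and Zhang [7] justified it for times of order $1/\varepsilon$. When there is no flow alignment, this equation has a continuum of neutral periodic orbits, the Jeffery orbits, and the motion depends on the initial orientation (see also [8]). It cannot decide which orbits persist or attract.

Periodic solutions have also been studied for rods confined to a plane [9, 10]. He, Le Bris and Lelièvre [10] proved convergence to a periodic solution for a planar closure model. They left the unclosed equation open, noting that it would need a Poincaré–Bendixson type theorem in infinite dimensions.

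### New results

At rest, stable nematic equilibria exist for $b>b_*\approx6.7314$. They are the rotations of a density proportional to $e^{\eta m_3^2}$, where $b=b(\eta)$ and $\eta>\eta_*$. Section 2 defines three explicit functions $\lambda,\alpha,\beta$ of $\eta$. Put

$$
\ell=a\lambda,\qquad \Gamma=\alpha+\frac{\beta}{1+\sqrt{1-\ell^2}}\quad(|\ell|<1).
$$

**Theorem A.** *There is an open interval $I$ containing $b(5)=7.7351\ldots$ with the following property. For each $b\in I$ there is $\varepsilon_0>0$ such that, for all $0<a\le1$ and $0<\varepsilon<\varepsilon_0$, equation (1) has a kayaking solution that is exponentially orbitally stable and attracts an open dense subset of $\mathcal P$.*

*As $\varepsilon\to0$, its period is asymptotic to $2\pi/(\varepsilon\sqrt{1-\ell^2})$, and the path of its director tends to the Jeffery orbit*

$$
\frac{n_1^2}{1+\ell}+\frac{n_2^2}{1-\ell}=n_3^2\tan^2\theta_*,\qquad \sin^2\theta_*=\frac{-2\alpha\beta}{\beta^2+\ell^2\alpha^2}.\tag{2}
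$$

**Theorem B.** *Fix $0<a\le 1$. For every $b>0$ outside a locally finite set, and all sufficiently small $\varepsilon>0$, the following hold.*

1. *Equation (1) has finitely many steady states and periodic orbits, and every solution in $\mathcal P$ converges to one of them.*
2. *An open dense set of solutions converges to exponentially stable ones. These are a nearly isotropic steady state if $b<15/2$, together with the following nematic states if $b>b_*$, one of each type listed.*

| Conditions | Stable nematic states |
|---|---|
| $\ell>1$ | flow-aligning |
| $\ell<1,\ \alpha>0,\ \Gamma<0$ | kayaking |
| $\ell<1,\ \alpha>0,\ \Gamma>0$ | tumbling |
| $\ell<1,\ \alpha<0,\ \Gamma<0$ | log-rolling |
| $\ell<1,\ \alpha<0,\ \Gamma>0$ | log-rolling and tumbling |

*In the last case there is also an unstable kayaking orbit. The conditions of the last row hold for all sufficiently large $b$.*

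As in [5], we perturb a group orbit of equilibria and work to second order. Our small parameter is the shear rate, so strain and vorticity are comparable. Invariant manifolds have been used for other mean-field equations in [11, 12]. The test function $\psi$ below goes back to [6]; see also [13].

The main new steps are the second-order director equation (Section 3), its exact average over Jeffery orbits (Section 4), and the determination of its signs (Section 5). Section 6 makes the conclusions global.

## 2. The coefficients

Write $x=m_3$ and $y=1-x^2$. Let $h$ be the probability density proportional to $e^{\eta x^2}$, and set

$$
\langle F\rangle=\int Fh\,dm,\qquad b(\eta)=\frac1{\langle x^2y\rangle},\qquad [F]=\frac{\langle x^2yF\rangle}{\langle x^2y\rangle}.
$$

We use the known classification of equilibria [14, 15]; for the statements about $b(\eta)$ see also [7, 16].

> For $\varepsilon=0$, the steady states of (1) are $1/4\pi$ and the rotations of $h$ with $b(\eta)=b$. One has $b(0)=15/2$, and $b(\eta)\to\infty$ as $|\eta|\to\infty$. There is $\eta_*>0$ such that $b'(\eta)$ has the sign of $\eta-\eta_*$.

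Thus $b_*=b(\eta_*)$. From now on $b=b(\eta)$. Define

$$
Y=\langle y\rangle,\qquad \rho=\tfrac b4\langle y^2\rangle,\qquad \sigma=\tfrac{3b}2\big(\langle y^2\rangle-Y^2\big).
$$

Integrating the $x$-derivative of $xy^ke^{\eta x^2}$ gives

$$
\langle y^k\rangle=2k\langle x^2y^{k-1}\rangle-2\eta\langle x^2y^k\rangle\qquad(k\ge1).\tag{3}
$$

The cases $k=1,2$ give the first two identities below. Differentiating the first in $\eta$ gives the third:

$$
1-\tfrac32Y=\frac\eta b,\qquad 1-\rho=\frac\eta2[y],\qquad 1-\sigma=\frac{\eta b'}{b}.\tag{4}
$$

Hence $\rho,\sigma<1$ if $\eta>\eta_*$. If $\eta<\eta_*$ and $\eta\neq0$, neither equals $1$ and one of them exceeds $1$.

Let $L=\Delta+\eta\nabla(x^2)\cdot\nabla$, so that $\langle F\,LG\rangle=-\langle\nabla F\cdot\nabla G\rangle$. For $e\perp e_3$ put $g_e=x\,(m\cdot e)$, and let $\psi_e$ be the mean-zero solution of

$$L\psi_e=-g_e.$$

By symmetry, $\psi_e=g_e\,u(y)$. Define $A$ by $-L(g_ev(y))=g_eAv$. Then $Au=1$, and direct calculation gives

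$$
Ay^k=-4k(k+1)y^{k-1}+\big((k+1)(4k+6)+2\eta(2k+1)\big)y^k-4\eta(k+1)y^{k+1}.\tag{5}
$$

We need two properties of $A$.

* It is symmetric for $[\,\cdot\,]$, and $[vAv]\ge[v^2]$. For the inequality, keep only the azimuthal derivative in $\langle|\nabla(g_ev)|^2\rangle$.
* If $Av\ge0$, then $v\ge0$. This is the maximum principle for $g_{e_1}v$ on $\{m_1>0,\ x>0\}$.

For $\eta\notin\{0,\eta_*\}$, define

$$
w=y(3+2\eta x^2),\qquad \lambda=\frac1{2\eta[u]},\qquad \tau=\frac{[u^2]}{[u]},\qquad P=\frac{[yu]+[wu^2]}{2[u]},
$$

$$
c_0=\frac{3\lambda\,(2P-2\tau-Y-1/\eta)}{4(1-\sigma)},\qquad c_2=\frac{\lambda\,(1/\eta-P)}{2(1-\rho)},
$$

$$
\alpha=\tau\lambda^2+c_2,\qquad \beta=c_0-\tfrac12c_2-2\tau\lambda^2.\tag{6}
$$

On functions odd in $m_1$, the operator $L$ is invertible and depends analytically on $\eta$. Therefore $\lambda,\alpha,\beta$ are quotients of real-analytic functions on $\mathbb R$.

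## 3. Reduction to the director

Fix $\eta\notin\{0,\eta_*\}$. Let $h_n$ be the rotation of $h$ with axis $n$, and let $\mathcal O=\{h_n\}\cong\mathbb{RP}^2$. In this section $D$ is any small traceless symmetric matrix, $\Omega$ is any small skew matrix, and $\gamma=|D|+|\Omega|$. The subscript $\perp$ denotes projection orthogonal to the axis.

**Proposition 1.** *There is a neighbourhood $\mathcal U$ of $\mathcal O$ such that the following hold for small $\gamma$.*

1. *The solutions that remain in $\mathcal U$ for all $t\in\mathbb R$ form an invariant surface $\mathcal M=\{f_n\}\cong\mathbb{RP}^2$, where $f_{-n}=f_n=h_n+O(\gamma)$.*
2. *The flow on $\mathcal M$ is $\dot n=X(n,D,\Omega)$. The field $X$ is $C^{10}$, odd in $n$, and equivariant under simultaneous rotations of $n,D,\Omega$. Also $X(n,0,\Omega)=\Omega n$.*
3. *If $\eta>\eta_*$, solutions starting near $\mathcal M$ satisfy $\operatorname{dist}(f(t),\mathcal M)\le Ce^{-ct}\operatorname{dist}(f(0),\mathcal M)$.*
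4. *If $\eta<\eta_*$, the data whose solutions remain in $\mathcal U$ for all $t\ge0$ lie in finitely many $C^1$ hypersurfaces.*

**Proof.** *The moving frame.* Near $\mathcal O$, the matrix $B=bM[f]+D/2$ is close to $\eta nn^T$ plus a multiple of the identity. Let $n$ be the unit eigenvector of $B$ for the corresponding simple eigenvalue. Choose $R(t)\in SO(3)$ with $Re_3=n$ and

$$
\dot R=\Omega R+R\,\Xi,\qquad \Xi=Ne_3^T-e_3N^T,\qquad N\perp e_3.
$$

Then $\dot n=\Omega n+RN$. Write $\hat D=R^TDR$, and similarly $\hat\Omega$ and $\hat B$. Put $d=(\hat De_3)_\perp$ and $f(t,Rm)=h(m)(1+\varphi(t,m))$.

Let $K\varphi$ be the mean-zero part, with respect to $h$, of $\int(m\cdot m')^2\varphi(m')h(m')\,dm'$. Let $V$ be the mean-zero part of $bK\varphi+\frac12m\cdot\hat Dm$. Finally let $\mathcal R_N=\Xi m\cdot\nabla$, so that $\mathcal R_Nh=-2\eta g_Nh$. Equation (1) becomes

$$
\dot\varphi=L(\varphi-V)-2\eta g_N-h^{-1}\nabla\cdot(h\varphi\nabla V)+h^{-1}\mathcal R_N(h\varphi),\tag{7}
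$$

$$
\dot{\hat D}=[\hat D,\hat\Omega+\Xi],\qquad \dot{\hat\Omega}=[\hat\Omega,\Xi].\tag{8}
$$

The condition $(\hat Be_3)_\perp=0$ says that $V$ is even in $x$. Equivalently,

$$
\langle\varphi g_e\rangle=-\frac{d\cdot e}{2b}\qquad(e\perp e_3).\tag{9}
$$

Differentiating this condition gives a linear system for $N$ with matrix $\hat B_{33}\,\mathrm{Id}-\hat B_\perp$, where $\hat B_\perp$ is the upper $2\times2$ block. This matrix is close to $\eta\,\mathrm{Id}$. Thus $N$ is an analytic function of $\hat D$, $\hat\Omega$ and the moments of $h\varphi$ of order at most four, and it vanishes at the origin.

Since $\langle g_dg_e\rangle=d\cdot e/(2b)$, condition (9) means that $\zeta=\varphi+g_d$ lies in the fixed space

$$
\mathcal Z=\{\zeta\text{ even}:\ \langle\zeta\rangle=\langle\zeta g_{e_1}\rangle=\langle\zeta g_{e_2}\rangle=0\}.
$$

We obtain an autonomous semilinear parabolic system for $(\zeta,\hat D,\hat\Omega)$. Its nonlinearity is analytic from $H^2$ to $H^1$.

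*The linear part.* Equations (8) have no linear terms. The $\zeta$-block of the linearization is $-TH$, where $H=1-bK$, $T=-\Pi L\Pi$, and $\Pi$ is the $L^2(h)$ projection onto $\mathcal Z$.

The symmetric operator $bK$ vanishes on the orthogonal complement of the quadratic forms. Its other eigenvalues are:

* $\sigma$, on $Y-y$;
* $1$, on the functions $g_e$;
* $\rho$, on the functions $m\cdot Em$ with $E$ traceless and symmetric on $e_3^\perp$.

By (4), $H$ is invertible on $\mathcal Z$, and it is positive exactly when $\eta>\eta_*$. The operator $T$ is positive with compact resolvent, and $TH$ is self-adjoint for $\langle\,\cdot\;T^{-1}\cdot\,\rangle$. Hence $-TH$ has real nonzero eigenvalues, and they are all negative exactly when $\eta>\eta_*$.

*Invariant manifolds.* We use the following standard facts about an equilibrium of such a system in a Hilbert space ([17, Ch. 6], [18], and [19, §5] applied to the time-one map).

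* There is a locally invariant $C^{10}$ centre manifold containing all small entire solutions.
* If there is no unstable spectrum, the distance to it decays exponentially while the solution remains small.
* All points with small forward orbits lie on a $C^1$ centre-stable manifold.

Here the centre manifold is a graph $\zeta=\zeta(\hat D,\hat\Omega)$. By (8), $|\hat D|$ and $|\hat\Omega|$ are conserved. So the graph over a small ball is invariant and equals the set of small entire solutions. In particular it is unique, and hence equivariant under the rotations preserving the axis $\pm e_3$.

Evaluating the graph at $(R^TDR,R^T\Omega R)$ and rotating back therefore gives a density $f_n$ that depends only on $\pm n=\pm Re_3$. The axis is recovered from $f_n$ through $B$. This proves 1–3. The identity $X(n,0,\Omega)=\Omega n$ holds because rigidly rotating equilibria solve (1) when $D=0$.

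For 4, the unstable eigenspace lies in $\mathcal Z\times\{0\}$. The centre-stable manifold thus lies in the zero set of a $C^1$ function with nonzero $\zeta$-derivative. Cover $\mathbb{RP}^2$ by finitely many local sections $R(n)$. Varying $\zeta$ with $R$ fixed leaves $n$ unchanged, so this function has nonzero derivative as a function of $f$. ∎

**Proposition 2.** *The reduced field is*

$$
X=\Omega n+\lambda(Dn)_\perp+\alpha(D^2n)_\perp+\beta\,(n\cdot Dn)(Dn)_\perp+\tau\lambda([D,\Omega]n)_\perp+O(\gamma^3).\tag{10}
$$

**Proof.** On the centre manifold, $\varphi,V,N$ are $C^{10}$ functions of $(\hat D,\hat\Omega)$. Subscripts $1,2$ denote their linear and quadratic Taylor terms. By (8), time differentiation raises the order by one. Put $J=[u]/(2b)$, so that

$$\langle g_d\psi_e\rangle=J\,d\cdot e,\qquad \langle\psi_d\psi_e\rangle=J\tau\,d\cdot e.$$

Test (7) with $\psi_e$. Using (9) and $\langle Vg_e\rangle=0$, we get the exact identity

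$$
\frac{d}{dt}\langle\varphi\psi_e\rangle=\frac{d\cdot e}{2b}-2\eta J\,N\cdot e+\big\langle\varphi\,(\nabla V\cdot\nabla\psi_e-\mathcal R_N\psi_e)\big\rangle.\tag{11}
$$

The linear terms of (11) and (7) give

$$
N_1=\lambda d,\qquad \varphi_1=V_1-2\eta\lambda\psi_d.
$$

Let $D^\circ=\hat D_\perp+\frac12\hat D_{33}\,\mathrm{Id}$ be the traceless part of $\hat D_\perp$. The part of the definition of $V$ that is even in $x$ reads

$$V_1=bKV_1+\tfrac34\hat D_{33}(Y-y)+\tfrac12m\cdot D^\circ m.$$

Therefore

$$
V_1=\frac{3\hat D_{33}}{4(1-\sigma)}(Y-y)+\frac{m\cdot D^\circ m}{2(1-\rho)}.\tag{12}
$$

Now take the quadratic terms of (11). Integrands odd in $x$ contribute nothing, and we obtain

$$
N_2=\tau\lambda\,(\dot d)_2-\lambda\,C(V_1)d,\tag{13}
$$

where the $2\times2$ matrix $C(V)$ is defined by

$$
J\,e\cdot C(V)d=\langle\psi_d\nabla V\cdot\nabla\psi_e\rangle+\frac1{2\eta}\langle V\mathcal R_d\psi_e\rangle .
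$$

Choose axes that diagonalize $D^\circ$. By reflection symmetry, $C(V_1)$ is then diagonal. Write $\psi,g,\mathcal R$ for the objects with index $e_1$. Integration by parts gives

$$
J\,C(V)_{11}=-\tfrac12\langle\psi^2LV\rangle+\langle Vg\psi\rangle-\frac1{2\eta}\langle\psi\mathcal RV\rangle.
$$

For $V=Y-y$ we have $LV=2w-4$ and $\mathcal RV=-2g$. Hence

$$C(Y-y)=(2\tau+Y+1/\eta-2P)\,\mathrm{Id}.$$

For $V=m_1^2-m_2^2$ we have $LV=-(6+4\eta x^2)V$ and $\mathcal RV=2g$. Azimuthal averaging against $m_1^2$ replaces $V$ by $y/2$ and $LV$ by $-w$. Hence

$$C(m_1^2-m_2^2)=(P-1/\eta)\operatorname{diag}(1,-1).$$

Finally, (8) gives $(\dot d)_2=([\hat D,\hat\Omega]e_3)_\perp+\lambda(\hat D_\perp-\hat D_{33})d$. Substituting these formulas and (12) into (13) yields

$$
N_2=\tau\lambda([\hat D,\hat\Omega]e_3)_\perp+\tau\lambda^2(\hat D_\perp-\hat D_{33})d+c_0\hat D_{33}d+c_2D^\circ d.
$$

Since $(\hat D^2e_3)_\perp=(\hat D_\perp+\hat D_{33})d$, this is (10). ∎

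## 4. Dynamics on the invariant surface

Return to $\Omega=\varepsilon W$ and $D=a\varepsilon\Sigma$, and use the slow time $\varepsilon t$. The field $X$ is odd and commutes with rotation by $\pi$ about $e_3$. Hence the pole $e_3$ is a steady state and the equator is invariant. The corresponding densities are invariant under that rotation. For $\eta>\eta_*$ the director of $f_n$ is $n+O(\varepsilon)$. By this symmetry it is exactly $e_3$ at the pole, and it lies in the shear plane on the equator.

At $\varepsilon=0$ the slow flow is the projective flow of the matrix $W+\ell\Sigma$, whose eigenvalues are $0$ and $\pm\sqrt{\ell^2-1}$.

If $|\ell|>1$, this is a Morse–Smale flow on $\mathbb{RP}^2$. Its chain recurrent set consists of a sink and a source on the equator and a saddle at the pole. The same holds for small $\varepsilon$ by structural stability.

If $|\ell|<1$, put $\kappa=\sqrt{1-\ell^2}$ and use the coordinates

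$$
n\parallel\big(\sqrt{1+\ell}\,\sin\theta\cos\chi,\ -\sqrt{1-\ell}\,\sin\theta\sin\chi,\ \cos\theta\big),\qquad 0\le\theta\le\tfrac\pi2.
$$

At $\varepsilon=0$ the flow is $\theta'=0$, $\chi'=\kappa$.

**Proposition 3.** *Suppose $a_0|\lambda|<1$. For $|a|\le a_0$ and small $\varepsilon$, the return map from $\chi=0$ to $\chi=2\pi$ is*

$$
\theta\mapsto\theta+\frac{2\pi\varepsilon a^2}{\kappa}\sin\theta\cos\theta\,\big(G(\theta)+O(\varepsilon)\big),\qquad G(\theta)=\alpha+\frac{\beta\sin^2\theta}{1+\sqrt{1-\ell^2\sin^4\theta}}.\tag{14}
$$

*The remainder is $O(\varepsilon)$ in $C^1([0,\pi/2])$, uniformly in $a$.*

**Proof.** In the chart $z=(n_1,n_2)/n_3$, equation (10) reads

$$
z'=(W+\ell\Sigma)z+\varepsilon\Big(a^2\alpha z+a^2\beta\frac{2z_1z_2}{1+|z|^2}\Sigma z+a\tau\lambda\operatorname{diag}(-2,2)z\Big)+O(\varepsilon^2).
$$

Here $\tan^2\theta=z_1^2/(1+\ell)+z_2^2/(1-\ell)$. With $s=\sin^2\theta$, the coefficient of $\varepsilon$ in $\theta'$ is therefore

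$$
\sin\theta\cos\theta\Big(a^2\alpha+a^2\beta\frac{s\sin^22\chi}{1+\ell s\cos2\chi}-2a\tau\lambda\cos2\chi\Big).
$$

The leading term of (14) follows from

$$
\frac1{2\pi}\int_0^{2\pi}\frac{\sin^22\chi}{1+q\cos2\chi}\,d\chi=\frac1{1+\sqrt{1-q^2}}\qquad(|q|<1).
$$

It remains to control the remainder. Because the pole is stationary, $d\theta/d\chi=F(\theta,\chi,a,\varepsilon)$ is $C^8$ on the closed range of $\theta$. The displacement of the return map is thus $C^8$. It vanishes when $\varepsilon=0$, when $a=0$, and when $\theta\in\{0,\pi/2\}$.

Rotation by $\pi/2$ about $e_3$ fixes $W$ and reverses $\Sigma$. Hence

$$F(\theta,\chi+\tfrac\pi2,-a,\varepsilon)=F(\theta,\chi,a,\varepsilon).$$

So $\partial_aF|_{a=0}$ has mean zero in $\chi$. Since $F|_{a=0}=0$, the displacement vanishes to second order at $a=0$. By Taylor's formula it equals $\varepsilon a^2\sin\theta\cos\theta$ times a $C^2$ function. That function is $2\pi G/\kappa$ at $\varepsilon=0$, which proves the claim. ∎

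The function $G$ is monotone, with $G(0)=\alpha$ and $G(\pi/2)=\Gamma$. Suppose $\alpha\Gamma\ne0$. If $\alpha\Gamma>0$, then $G$ has no zero. If $\alpha\Gamma<0$, it has exactly one zero, which is simple and is given by (2).

The return map is an increasing diffeomorphism of $[0,\pi/2]$. For small $\varepsilon>0$, the chain recurrent set of $\mathcal M$ therefore consists of exactly the following orbits, all hyperbolic within $\mathcal M$:

* the pole, which attracts if and only if $\alpha<0$;
* the equator, which attracts if and only if $\Gamma>0$;
* if $\alpha\Gamma<0$, one further periodic orbit near $\theta=\theta_*$, which attracts if and only if $\alpha>0$.

Let $\eta>\eta_*$. Then these orbits are log-rolling, tumbling and kayaking, respectively. By Proposition 1(3), the linearized flow contracts exponentially modulo the tangent spaces of $\mathcal M$. So the orbits found in this section are hyperbolic for (1), with the same number of unstable directions as in $\mathcal M$. The attracting ones are exponentially orbitally stable, and the others have local stable manifolds of positive codimension [17, Chs. 5 and 8].

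## 5. The signs

**Proposition 4.** *At $\eta=5$ one has $\eta>\eta_*$, $b>15/2$, and*

$$0<\lambda<1,\qquad \alpha>0,\qquad 2\alpha+\beta<0.$$

**Proof.** *Moments.* We have $e^5=148.413159\ldots$ and

$$
Z=\int_0^1e^{5x^2}dx=\sum_{k\ge0}\frac{5^k}{k!\,(2k+1)}=17.172157\ldots
$$

Integration by parts gives $1-Y=(e^5/Z-1)/10$. Use (4), together with $4\rho=bY-1$ and $\sigma=\frac32(4\rho-bY^2)$, to obtain

$$
7.73515<b<7.73516,\quad 0.235<Y<0.236,\quad 0.205<\rho<0.206,\quad 0.590<\sigma<0.591.
$$

Since $\sigma<1$, (4) gives $5>\eta_*$.

By (3) and (4), the moments $\mu_k=[y^k]$ satisfy

$$
\mu_0=1,\qquad \mu_1=\frac{25-2b}{30},\qquad 10\mu_{k+1}=(2k+15)\mu_k-2(k+1)\mu_{k-1}.
$$

Also $[wy^k]=13\mu_{k+1}-10\mu_{k+2}$. All these quantities are affine in $b$, so the following table can be checked at the two ends of the interval for $b$.

| $k$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
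| $\mu_k$, within $10^{-4}$ | 1 | 0.3177 | 0.1400 | 0.0754 | 0.0464 | 0.0313 | 0.0225 |
| upper bound for $[wy^k]$ | 2.730 | 1.066 | 0.517 | 0.291 | 0.182 | 0.123 | 0.088 |

*A lower bound.* Since $A1=16-20y$ and $Au=1$, the symmetry of $A$ gives

$$16[u]-20[yu]=1.\tag{15}$$

Cauchy–Schwarz for the form $[vAv]$ gives $1=[Au]^2\le[A1]\,[u]$. Hence

$$
\tau\ge[u]\ge\frac1{16-20\mu_1}>0.103.
$$

In particular $0<\lambda<1$.

*An upper bound.* Let

$$p=1753+898y+1160y^2-600y^3+1200y^4.$$

Formula (5) gives the exact identity

$$
Ap=19664+1200\,(1-y)(1-2y)^2(1-5y)^2.
$$

The maximum principle therefore gives $0\le u\le p/19664$ on $[0,1]$. Expanding $p^2$, and discarding its nonpositive part $-20240y^3-1440000y^7(1-y)$, we find

$$
p^2\le10^6\,(3.08+3.15y+4.88y^2+4.48y^4+0.77y^5+3.15y^6).
$$

The table now yields $[p]<2212$ and $[wp^2]<15.48\cdot10^6$. Thus $[u]<0.1125$ and $[wu^2]<0.0401$, and so

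$$
4\rho[u]+10[wu^2]<0.0927+0.401<\tfrac12.
$$

By (15),

$$20[u]P=8[u]-\tfrac12+10[wu^2]<(8-4\rho)[u].$$

That is,

$$
P<\frac{2-\rho}5.\tag{16}
$$

*Conclusion.* Inequality (16) is equivalent to $c_2>-\lambda/10$. Also $\tau\lambda=[u^2]/(10[u]^2)\ge1/10$. Hence $\alpha=\tau\lambda^2+c_2>0$.

Next, (6) gives

$$
\frac{4}{3\lambda}(2\alpha+\beta)=\frac{2P-2\tau-Y-\frac15}{1-\sigma}-\frac{P-\frac15}{1-\rho}.
$$

The right side increases with $P$, because $2/(1-\sigma)>1/(1-\rho)$. By (16) it is less than

$$
\frac{0.718-0.206-0.235-0.2}{0.409}-\frac15<0.\qquad∎
$$

**Proposition 5.** *As $\delta=1/\eta\to0^+$,*

$$
\lambda=1-\delta+O(\delta^2),\qquad \alpha=-\tfrac12\delta^2+O(\delta^3),\qquad \beta=\delta^2+O(\delta^3).
$$

**Proof.** In the variable $y$, the average $\langle\cdot\rangle$ has weight $(1-y)^{-1/2}e^{-\eta y}$, and $[\,\cdot\,]$ has weight $y(1-y)^{1/2}e^{-\eta y}$. Watson's lemma gives $[y^k]=O(\delta^k)$ and

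$$
[y]=2\delta-\delta^2+O(\delta^3),\qquad [y^2]=6\delta^2+O(\delta^3),\qquad Y=\delta+\tfrac12\delta^2+O(\delta^3),
$$

$$
\rho=\tfrac12\delta+O(\delta^2),\qquad \sigma=\tfrac32\delta+O(\delta^2).
$$

The function $U=2\eta u$ solves $\frac\delta2AU=1$. By (5),

$$
\tfrac\delta2Ay^k=\big\{(2k+1)y^k-2\delta k(k+1)y^{k-1}\big\}+\big\{\delta(k+1)(2k+3)y^k-2(k+1)y^{k+1}\big\}.
$$

The first part is triangular and invertible on homogeneous polynomials in $(y,\delta)$ of each degree. The second part raises the degree by one. Solving degree by degree gives a polynomial

$$\tilde U=1+\tfrac13(2y-\delta)+(\text{terms of degrees }2,3,4)$$

for which $\frac\delta2A\tilde U-1$ is homogeneous of degree five. Since $[vAv]\ge[v^2]$, it follows that $[(U-\tilde U)^2]^{1/2}=O(\delta^4)$. As $0\le w\le3+2\eta$, we obtain

$$
[U]=1+\delta+O(\delta^2),\qquad [U^2]=1+2\delta+O(\delta^2),
$$

$$
[yU]=2\delta+\tfrac73\delta^2+O(\delta^3),\qquad [wU^2]=4+\tfrac{16}3\delta+O(\delta^2).
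$$

This gives the expansion of $\lambda=1/[U]$. With errors $O(\delta^3)$, it also gives

$$
\tau=\tfrac12(\delta+\delta^2),\quad P=2\delta+\tfrac12\delta^2,\quad \tau\lambda^2=\tfrac12(\delta-\delta^2),\quad c_0=\tfrac34\delta,\quad c_2=-\tfrac12\delta.
$$

Substitute these into (6). ∎

## 6. Global dynamics

Fix $b\notin\{b_*,15/2\}$, and let $\mathcal E$ be the set of equilibria at $\varepsilon=0$. It consists of the isotropic state and, if $b>b_*$, two orbits $\mathcal O_\pm$ with $\eta_-<\eta_*<\eta_+$.

At the isotropic state the linearization has eigenvalues $-6+4b/5$ and $-j(j+1)$, $j=4,6,\dots$. This state is therefore hyperbolic. It continues to a steady state that is the only entire solution in a fixed neighbourhood. That steady state is exponentially stable if $b<15/2$. If $b>15/2$, its local stable manifold has codimension five.

**Lemma 6.** *For each $r>0$ there is $\varepsilon_1>0$, independent of $a$, such that for $\varepsilon<\varepsilon_1$ every solution eventually remains within distance $r$ of $\mathcal E$.*

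**Proof.** Since $|M[f]|\le1$, the drift in (1) and all its spatial derivatives are bounded uniformly in $f$, $a$ and $\varepsilon\le1$. By parabolic smoothing and Harnack's inequality, all solutions lie for $t\ge1$ in one compact set $\mathcal K\subset\mathcal P$ of smooth, uniformly positive densities. There they are uniformly Lipschitz in time.

Put

$$
\mathcal F=\int f\log f-\frac b2|M[f]|^2,\qquad \mathcal I=\int f\,\big|\nabla(\log f-b\,m\cdot M[f]m)\big|^2.
$$

Both are continuous on $\mathcal K$, and $\mathcal I$ vanishes only on $\mathcal E$. The shear drift has size at most $2\varepsilon$, so Cauchy–Schwarz gives

$$
\dot{\mathcal F}\le-\tfrac12\mathcal I+2\varepsilon^2.\tag{17}
$$

Choose $s>0$ so that, for $t\ge1$, solutions move at most $r/2$ in time $s$. Choose $c>0$ so that $\mathcal I\ge c$ at all points of $\mathcal K$ at distance at least $r/2$ from $\mathcal E$. Enclose the finitely many values of $\mathcal F$ on $\mathcal E$ in the interiors of disjoint closed intervals of length less than $cs/4$.

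For small $\varepsilon$, (17) bounds $\dot{\mathcal F}$ above by a negative constant whenever $\mathcal F$ is outside those interiors. Thus $\mathcal F$ eventually remains in one interval. If afterwards the distance to $\mathcal E$ reached $r$, then $\mathcal F$ would drop by at least $(c/2-2\varepsilon^2)s\ge cs/4$. This is impossible. ∎

**Lemma 7.** *Let $\mathcal S$ be a countable union of $C^1$ hypersurfaces, and let $\Phi_t$ be the semiflow. The data $f_0$ with $\Phi_j(f_0)\notin\mathcal S$ for all integers $j\ge1$ are dense in $\mathcal P$.*

**Proof.** The strictly positive densities are dense in $\mathcal P$. They form an open subset of an affine separable Hilbert space, on which $\Phi_j$ is smooth.

We claim that $D\Phi_j(f_0)$ has dense range. Suppose an even distribution annihilates the range, and take it as terminal value at $t=j$ for the adjoint linearized equation. The solution $z$ is smooth in space for $t<j$, and

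$$\|\partial_tz+\Delta z\|_{L^2}\le C\|z\|_{H^1}.$$

The function $z(0)$ annihilates all even perturbations of mass zero, so it is constant. Constants solve the adjoint equation, because mass is conserved. Backward uniqueness for this parabolic inequality [20] shows that $z$ is constant throughout. The distribution thus vanishes on all perturbations of mass zero, which proves the claim.

Consequently, if a real $C^1$ function has nonzero derivative, so does its composition with $\Phi_j$. The preimage of a hypersurface is therefore a countable union of nowhere dense sets. Baire's theorem completes the proof. ∎

The $\omega$-limit set of any solution is compact and connected, consists of entire solutions, and is chain recurrent for the restricted flow [21]. By Lemma 6 and Proposition 1, for small $\varepsilon$ it is either the nearly isotropic steady state or a subset of one of the surfaces $\mathcal M_\pm$ near $\mathcal O_\pm$.

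**Proof of Theorem A.** By Proposition 4 and continuity, there is an open interval $I\subset(15/2,\infty)$ containing $b(5)$ on which

$$0<\lambda<1,\qquad \alpha>0,\qquad 2\alpha+\beta<0$$

at $\eta=\eta_+$. Fix $b\in I$. Then $\beta<0$, so $\Gamma\le\alpha+\beta/2<0$ for every $a\in[0,1]$.

Apply Proposition 3 with $a_0=1$. For all small $\varepsilon>0$, uniformly in $a\in(0,1]$, the chain recurrent set of $\mathcal M_+$ consists of an unstable log-rolling state, an unstable tumbling orbit and an exponentially stable kayaking orbit. The stated period and limiting path follow from Section 4.

The basin of the kayaking orbit is open. A solution outside it either converges to the nearly isotropic state, to log-rolling or to tumbling, or eventually remains near $\mathcal O_-$. In the first three cases it eventually lies in a local stable manifold of positive codimension. In the last case Proposition 1(4) applies. By Lemma 7 the basin is dense. ∎

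**Proof of Theorem B.** If $\Gamma=0$, then $\beta^2+2\alpha\beta+\ell^2\alpha^2=0$. So every case not covered by Section 4 is a zero of

$$
(1-a^2\lambda^2)\;\alpha\;(\beta^2+2\alpha\beta+a^2\lambda^2\alpha^2).
$$

This is a quotient of real-analytic functions of $\eta\in\mathbb R$. By Proposition 5 it is nonzero for large $\eta$, the last factor being $\frac14a^2\eta^{-4}+O(\eta^{-5})$. Its zeros are therefore locally finite. Since $b(\eta)\to\infty$ as $|\eta|\to\infty$, the corresponding values of $b$ are locally finite too. Exclude these values, together with $b_*$ and $15/2$.

For any other $b>b_*$, Section 4 shows that the chain recurrent sets of $\mathcal M_+$ and $\mathcal M_-$ are finite unions of steady states and periodic orbits. For $b<b_*$ there is only the nearly isotropic state. Every $\omega$-limit set is connected, so it is a single such orbit. This proves part 1.

The stable orbits on $\mathcal M_+$ are those in the table, by Section 4. Their basins, together with that of the nearly isotropic state when $b<15/2$, form an open set. Every other solution eventually lies in a local stable manifold of positive codimension, or remains near $\mathcal O_-$. Proposition 1(4) and Lemma 7 give density, which proves part 2.

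Finally, Proposition 5 gives $\ell<1$ and $\alpha<0$ for large $\eta$, and

$$
\eta^2\,\Gamma\to\frac1{1+\sqrt{1-a^2}}-\frac12>0.
$$

So the last row of the table applies for all large $b$. ∎

**Scope.** The admissible shear rates are not estimated, and stability refers to the spatially homogeneous equation (1). The table reduces the weak-shear phase diagram to the signs of explicit functions. We have determined those signs near $b(5)$ and for large $b$, but have not counted their zeros elsewhere.
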